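\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{center}
\LARGE \textbf{Conjugacy of close intermediate C$^*$-subalgebras\\
by a bimodule idempotent}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent \textsc{Abstract.}
We give a short, self-contained proof of a theorem of Ino and Watatani:
in a finite index inclusion of simple unital C$^*$-algebras, two simple
intermediate C$^*$-subalgebras that are close enough are conjugate by a
unitary in the relative commutant. The unitary comes from the polar
decomposition of $Q(1)$, where $Q$ is a Riesz idempotent of an averaged
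conditional expectation. Only the smallest algebra has to be simple.

\section{Introduction}

Kadison and Kastler \cite{KK} asked whether two operator algebras whose
unit balls are close must be unitarily conjugate. For C$^*$-algebras the
answer is negative in general, by Choi and Christensen \cite{CC}, and
positive in the separable nuclear case, by Christensen, Sinclair, Smith,
White and Winter \cite{CSSWW}. Ino and Watatani \cite{IW} found a positive
answer that needs no nuclearity. For a finite index inclusion $C\subset D$
of simple unital C$^*$-algebras, they obtained $\gamma>0$ such that simple
intermediate C$^*$-subalgebras $A$ and $B$ at distance less than $\gamma$
are conjugate by a unitary in $C'\cap C^*(A,B)$.

Their proof has three stages. First, results of Izumi \cite{Izumi} and the
theory of minimal expectations provide compatible expectations onto $A$
and $B$. Next, following Christensen \cite{Chr}, the Jones projection of
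$B$ is averaged over $A$, and a spectral projection of the average is
rotated back by a unitary in the basic construction. This gives a
$*$-homomorphism $A\to B$. Finally, a second averaging shows that the
homomorphism is implemented by a unitary. Dickson \cite{Dickson} carried
out the last two stages with row norms and made $\gamma$ universal. Ghosh
and Kumar \cite{GK} use a version of this averaging argument to deduce
conjugacy, with a linear estimate, from a small interior angle. Azzouz,
Ghosh and Palcoux \cite{AGP} prove related rigidity and finiteness
theorems by Hochschild cohomology and algebraic geometry.

In this paper we write down the conjugating element directly. We regard an
expectation onto $B$ as an operator on the Banach space $D$ and average it
once over $A$. A Riesz idempotent $Q$ of the average is an
$A$-$B$-bimodule map, and $x=Q(1)$ satisfies
\[
Ax=Q(D)=xB .
\]
The polar decomposition of $x$ then finishes the proof. The argument needs
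no basic construction, approximate multiplicativity, rotation of
projections, auxiliary homomorphism or second averaging. Any expectation
onto $B$ will do, so minimal expectations and compatibility are not needed
either.

The average itself is that of \cite{IW}, in the symmetric form of
\cite{Dickson}. The idea of extracting an intertwiner from a sub-bimodule
is familiar for finite von Neumann algebras from Popa's intertwining
technique; see Popa, Sinclair and Smith \cite{PSS}. Our observation is
that in the uniform setting it suffices to evaluate at $1$.

The perturbation argument is in Section 3 and does not use simplicity.
Section 2 contains the facts of Izumi \cite{Izumi} and Watatani
\cite{Watatani} that supply its hypotheses. These are quoted in \cite{IW}.
We prove them, so that the main theorem rests on textbook material only.

\section{Bases and expectations for C$^*$-subalgebras}

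All algebras share the unit $1$, and $A_1$ is the closed unit ball of $A$.
For C$^*$-subalgebras $A$ and $B$ of a C$^*$-algebra, $d(A,B)$ denotes the
Hausdorff distance between $A_1$ and $B_1$.

\begin{defn}[\cite{Watatani}]
A \emph{basis} for a conditional expectation $E:D\to C$ is a finite family
$u_1,\dots,u_N$ in $D$ such that
\[
x=\sum_j u_jE(u_j^*x),\quad\text{equivalently}\quad
x=\sum_j E(xu_j)u_j^*,\qquad\text{for all } x\in D .
\]
If a basis exists, $E$ is said to have \emph{finite index}.
\end{defn}

Fix such $E$ and $u_1,\dots,u_N$ throughout this section. Put
$\langle x,y\rangle=E(x^*y)$, $\|x\|_E=\|\langle x,x\rangle\|^{1/2}$ and
$K=\sum_j\|u_j\|^2$. The first expansion and the Cauchy--Schwarz
inequality give
\begin{equation}\label{eq:norms}
\|x\|_E\le\|x\|\le K\|x\|_E .
\end{equation}
Thus $D$ is a right Hilbert $C$-module. Left multiplication $L_x$ has
adjoint $L_{x^*}$. The operators $\theta_x:y\mapsto x\langle x,y\rangle$
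satisfy $0\le\theta_x\le\|x\|_E^2$, and $\theta_{Sx}=S\theta_xS^*$ for
adjointable $S$.

The first lemma is essentially due to Izumi \cite[Section 3]{Izumi}, and
so is the idea of applying simplicity to the sums $\sum_i a_ia_i^*$; see
also \cite{KPW}.

\begin{lemma}\label{lem:basis}
Suppose that $C$ is simple, and let $C\subset A\subset D$ be an
intermediate $\mathrm{C}^*$-subalgebra. Then $E|_A$ has a basis with $N$
elements.
\end{lemma}

\begin{proof}
For a finite family $F=(a_i)$ in $A$ put
\[
k_F=\sum_i\theta_{a_i},\qquad h_F=\sum_iE(a_ia_i^*)\in C,
\]
and call $F$ \emph{admissible} if $k_F\le1$. Since
$\sum_ia_ia_i^*=\sum_jk_F(u_j)u_j^*$, we have $\|h_F\|\le K^2$ for
admissible $F$. Let $\mu$ be the supremum of these norms, and let
$\varepsilon=(2K)^{-2}$.

Choose an admissible $F=(a_i)$ with $\|h_F\|>\mu-\varepsilon$, so that
$f=(h_F-\mu+\varepsilon)_+\ne0$. As $C$ is simple and unital, there are
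finitely many $s_l\in C$ with $\sum_ls_lf^2s_l^*=1$. Put $c_l=s_lf$ and
$G=(c_la_i)_{l,i}$. Then $\sum_lc_lc_l^*=1$ and
$fh_Ff\ge(\mu-\varepsilon)f^2$, so
\[
k:=k_G=\sum_lL_{c_l}k_FL_{c_l}^*\le1,\qquad
h_G=\sum_lc_lh_Fc_l^*\ge\mu-\varepsilon .
\]

Note that $k(D)\subset A$. Let $a\in A$ with $\|a\|_E\le1$, and put
$z=(1-k)a\in A$. Since $\theta_z\le(1-k)^2\le1-k$, the family $G$ stays
admissible when $z$ is added. Hence $h_G+E(zz^*)\le\mu$, and so
$E(zz^*)\le\varepsilon$. By \eqref{eq:norms},
\[
\|(1-k)a\|_E\le\|z^*\|\le K\|z^*\|_E\le 1/2 .
\]
Therefore $k|_A$ is invertible on the Banach space $(A,\|\cdot\|_E)$.

The map $p=(k|_A)^{-1}k:D\to A$ is right $C$-linear, fixes $A$ pointwise,
and satisfies $kp=k$. Since $k$ is self-adjoint with range $A$, the last
identity gives $\langle px,a\rangle=\langle x,a\rangle$ for $x\in D$ and
$a\in A$. So with $v_j=p(u_j)$ we obtain
\[
a=p(a)=\sum_jv_j\langle u_j,a\rangle=\sum_jv_jE(v_j^*a),
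\qquad a\in A.\qedhere
\]
\end{proof}

The next lemma uses Watatani's index \cite{Watatani} and Izumi's formula
for an expectation \cite[Proposition 6.1]{Izumi}. The tensor product is
algebraic.

\begin{lemma}\label{lem:average}
Let $C\subset A\subset D$ be an intermediate $\mathrm{C}^*$-subalgebra
such that $E|_A$ has a basis $v_1,\dots,v_N$. Then there are
$w_1,\dots,w_N\in A$ with
\begin{equation}\label{eq:w}
\sum_jw_jw_j^*=1,\qquad
\sum_jaw_j\otimes w_j^*=\sum_jw_j\otimes w_j^*a
\ \text{ in } A\otimes_CA\quad(a\in A),
\end{equation}
and there is a conditional expectation of $D$ onto $A$.
\end{lemma}

\begin{proof}
For $a\in A$, the two basis expansions give
\[
\sum_jav_j\otimes v_j^*=\sum_{i,j}v_iE(v_i^*av_j)\otimes v_j^*
=\sum_iv_i\otimes v_i^*a .
\]
Multiplying out shows that $\lambda=\sum_jv_jv_j^*$ is central in $A$. It
is invertible, because the row $(v_j)$ has a right inverse:
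$\sum_jv_jE(v_j^*)=1$. Hence the elements $w_j=\lambda^{-1/2}v_j$ satisfy
\eqref{eq:w}. The completely positive map
\[
D\ni x\longmapsto\sum_{i,j}w_iE(v_i^*xv_j)w_j^*\in A
\]
sends $a\in A$ to $\lambda^{-1/2}a\lambda\lambda^{-1/2}=a$. It is thus a
projection of norm one onto $A$, hence a conditional expectation by
Tomiyama's theorem.
\end{proof}

\section{Perturbations}

We first pass from similarity to unitary conjugacy. Statements of this
kind go back to Gardner \cite{Gardner}, and one is used in \cite{AGP}. An
expectation makes the proof algebraic.

\begin{lemma}\label{lem:polar}
Let $A$ and $B$ be $\mathrm{C}^*$-subalgebras of a $\mathrm{C}^*$-algebra
$D$, and let $P:D\to B$ be a conditional expectation. If $x\in D$ is
invertible and $Ax=xB$, then the unitary $u=|x|x^{-1}$ satisfies
$uAu^*=B$.
\end{lemma}

\begin{proof}
Put $h=x^*x$ and $g=P(h)\in B$. Both are positive and invertible. Taking
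adjoints gives $x^*A=Bx^*$, so $hB=x^*Ax=Bh$. Given $b\in B$, write
$hb=b'h$ with $b'\in B$. Applying $P$ gives $gb=b'g$, whence
$g^{-1}hb=bg^{-1}h$. Thus $r=g^{-1}h$ commutes with $B$, and in particular
with $g$. It follows that $r\ge0$ and $|x|=g^{1/2}r^{1/2}$. Both factors
normalize $B$, so $uAu^*=|x|B|x|^{-1}=B$.
\end{proof}

The following proposition is the heart of the proof.

\begin{prop}\label{prop:main}
Let $A$ and $B$ be intermediate $\mathrm{C}^*$-subalgebras of a unital
inclusion $C\subset D$. Suppose that $w_1,\dots,w_N\in A$ satisfy
\eqref{eq:w} and that $P:D\to B$ is a conditional expectation. If
$\rho:=\sqrt N\,d(A,B)<1/100$, then there is a unitary
$u\in C'\cap C^*(A,B)$ with $uAu^*=B$ and $\|u-1\|\le84\rho$.
\end{prop}

\begin{proof}
Restricting $P$, we may assume that $D=C^*(A,B)$. We work with bounded
operators on the Banach space $D$ with its C$^*$-norm.

\emph{Step 1: a bimodule map near $P$.} Define
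\[
T(y)=\sum_jw_jP(w_j^*y),\qquad y\in D .
\]
Since $P$ is left $C$-linear, the map $s\otimes t\mapsto sP(ty)$ is well
defined on $A\otimes_CA$. Applying it to \eqref{eq:w} shows that $T$ is
left $A$-linear. It is right $B$-linear because $P$ is.

For every $b\in B$ we have
\[
y_j:=P(w_j^*y)-w_j^*P(y)=P\bigl((w_j^*-b)y\bigr)-(w_j^*-b)P(y).
\]
As $w_j^*\in A_1$, this gives $\|y_j\|\le2d(A,B)\|y\|$, so the column
$(y_j)$ has norm at most $2\rho\|y\|$. Now $T(y)-P(y)=\sum_jw_jy_j$, and
the row $(w_j)$ has norm one. Hence $\|T-P\|\le2\rho$.

\emph{Step 2: a bimodule idempotent near $P$.} On the circle
$|\zeta-1|=1/2$, the resolvent
\[
(\zeta-P)^{-1}=\zeta^{-1}+\zeta^{-1}(\zeta-1)^{-1}P
\]
has norm at most $6$. By the Neumann series, $(\zeta-T)^{-1}$ exists there
and has norm at most $6/(1-12\rho)<7$. So the two resolvents differ by at
most $7\cdot2\rho\cdot6=84\rho$. Consider the Riesz idempotent
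\[
Q=\frac1{2\pi i}\int_{|\zeta-1|=1/2}(\zeta-T)^{-1}\,d\zeta .
\]
The same integral with $P$ in place of $T$ equals $P$, so
\[
\|Q-P\|\le\delta:=42\rho<0.42 .
\]
Like $T$ and its resolvents, $Q$ is left $A$-linear and right $B$-linear.

\emph{Step 3: evaluation at $1$.} Put $x=Q(1)$. Then $\|x-1\|\le\delta$,
so $x$ is invertible, and
\[
Q(a)=ax\quad(a\in A),\qquad Q(b)=xb\quad(b\in B).
\]
In particular $x$ commutes with $C\subset A\cap B$, and $Ax$ and $xB$ are
closed subspaces of $Q(D)$.

Let $y\in Q(D)$ with $\|y\|\le1$. Put $b=P(y)\in B_1$, and choose
$a\in A_1$ with $\|a-b\|<0.01$. Since $\|y-b\|=\|(Q-P)y\|\le\delta$, both
$\|y-xb\|$ and $\|y-ax\|$ are at most $2\delta+0.01<0.85$. By Riesz's
lemma, a proper closed subspace of $Q(D)$ has distance greater than $0.85$
from some unit vector of $Q(D)$. Therefore
\[
Ax=Q(D)=xB .
\]

By Lemma \ref{lem:polar}, the unitary $u=|x|x^{-1}\in C'\cap D$ satisfies
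$uAu^*=B$. Finally, the spectrum of $|x|$ lies in $[1-\delta,1+\delta]$,
so
\[
\|u-1\|\le\|u(1-x)\|+\bigl\||x|-1\bigr\|\le2\delta.\qedhere
\]
\end{proof}

We can now prove the main theorem. When $D$, $A$ and $B$ are also simple,
it gives \cite[Theorem 3.6]{IW}.

\begin{thm}\label{thm:main}
Let $C\subset D$ be a unital inclusion of $\mathrm{C}^*$-algebras with $C$
simple, and let $E:D\to C$ be a conditional expectation of finite index,
with a basis of $N$ elements. Put $\gamma=(100\sqrt N)^{-1}$. Whenever $A$
and $B$ are intermediate $\mathrm{C}^*$-subalgebras with $d(A,B)<\gamma$,
there is a unitary $u\in C'\cap C^*(A,B)$ such that
\[
uAu^*=B\qquad\text{and}\qquad\|u-1\|\le84\sqrt N\,d(A,B).
\]
\end{thm}

\begin{proof}
By Lemma \ref{lem:basis}, both $E|_A$ and $E|_B$ have bases with $N$
elements. Lemma \ref{lem:average} gives $w_1,\dots,w_N\in A$ satisfying
\eqref{eq:w} and, applied to $B$, a conditional expectation of $D$ onto
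$B$. Now use Proposition \ref{prop:main}.
\end{proof}

\begin{rem}
The same proof recovers a universal constant, as in
\cite[Theorem 3.7]{Dickson}. Let $d_{\mathrm{row}}(A,B)$ be the supremum
over $n$ of the Hausdorff distances between the unit balls of $M_{1,n}(A)$
and $M_{1,n}(B)$. In Step 1, approximate the whole row $(w_j)$ by a row
over $B$ and use that $P$ is completely contractive. The column $(y_j)$
then has norm at most $2d_{\mathrm{row}}(A,B)\|y\|$, so Proposition
\ref{prop:main} also holds with $\rho=d_{\mathrm{row}}(A,B)$. Dickson
\cite[Section 2]{Dickson} proved that
$d_{\mathrm{row}}(A,B)\le220\,d(A,B)$ for unital C$^*$-algebras. With this
extra input one may take $\gamma=1/22000$, and then
$\|u-1\|\le18480\,d(A,B)$.
\end{rem}

The compactness argument of \cite{IW} now yields their finiteness result.

\begin{cor}
In the setting of Theorem \ref{thm:main}, suppose that
$C'\cap D=\mathbb C1$. Then $C\subset D$ has only finitely many
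intermediate $\mathrm{C}^*$-subalgebras.
\end{cor}

\begin{proof}
By the theorem, distinct intermediate subalgebras $A$ and $B$ satisfy
$d(A,B)\ge\gamma$. The map $p=p_A$ in the proof of Lemma \ref{lem:basis}
is the orthogonal projection of the Hilbert module $D$ onto $A$, and it
commutes with every $L_c$, $c\in C$. By \eqref{eq:norms},
$\|a-p_Ba\|\le K\|p_A-p_B\|$ for $a\in A_1$. Rescaling $p_Ba$ into $B_1$
and using symmetry, we get $d(A,B)\le2K\|p_A-p_B\|$. So the projections
$p_A$ form a bounded, uniformly separated set of adjointable operators
commuting with the left action of $C$. Since $E$ has finite index and $C$
has trivial center, the algebra of all such operators is
finite-dimensional, by \cite[Proposition 2.7.3]{Watatani} applied to the
inclusion of $C$ in the basic construction. Hence the set is finite.
\end{proof}

\end{document}
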